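# Non-Stationary Difference Equation and Elliptic Hypergeometric Integrals: The Connection Problem for $\widehat{\mathfrak{gl}}_N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-stationary $\widehat{\mathfrak{gl}}_N$ difference equation generalizes the quantized discrete Painlevé VI equation. It has been studied through its formal solution at $\Lambda=0$. We treat the global problem for its unitary form, in which the $q$-exponential is replaced by Faddeev's quantum dilogarithm. For every $N\ge2$ and all real masses, every square integrable solution becomes a free wave at both $\Lambda=0$ and $\Lambda=\infty$, and the asymptotic data fill the $L^2$ space of an affine Weyl alcove. Up to a normalization phase independent of the masses, the operator connecting the two ends is the $A_{N-1}$ elliptic hypergeometric integral which gives the Bazhanov–Sergeev solution of the Yang–Baxter equation. In a mass decoupling limit it is the elliptic Fourier transform of Spiridonov and Warnaar.

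## 1 Introduction

Awata, Hasegawa, Kanno, Ohkawa, Shakirov, Shiraishi and Yamada [3] introduced the equation
$$q^{\Delta/2}\,\mathcal A_L\,\mathcal A_C\,\mathcal A_R\,q^{\Delta/2}\,\mathsf T\,\psi=\psi \tag{1.1}$$
for a function of $\mathsf x_1,\dots,\mathsf x_N$. The three blocks are ordered products of $q$-exponentials, and $\mathsf T$ multiplies $\Lambda=\mathsf x_1\cdots\mathsf x_N$ by $\kappa^N$. For $N=2$ this is the quantized discrete Painlevé VI equation [1], and its four-dimensional limit is the quantum Fuji–Suzuki–Tsuda system [3]. The papers [1, 2, 3] concern its power series solution at $\Lambda=0$ and the affine Laumon function; see also [7].

The central question about a Painlevé equation is global: given a solution at $\Lambda=0$, what is it at $\Lambda=\infty$? For a quantum equation this asks for a scattering operator on a Hilbert space. We compute this operator for $q=e^{2\pi\mathrm ib^2}$ and $0<\kappa<1$, where (1.1) has a unitary form.

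Fix $N\ge2$, $0<b\le1$ and $\varepsilon>0$. On $\mathscr H=L^2(\{p\in\mathbb R^N\mid\sum p_j=0\})$ put $x_j=\frac{\mathrm i}{2\pi}(\partial_{p_j}-\partial_{p_{j+1}})$, with indices modulo $N$. An *affine operator* is a real linear combination of the $p_j$, the $x_j$ and $1$. We write $\langle\ell,\ell'\rangle=2\pi\mathrm i[\ell,\ell']$, so that $\langle p_j,x_k\rangle=\delta_{j,k}-\delta_{j,k+1}$. Let $E=1/\Phi_b$, where $\Phi_b$ is Faddeev's function (Section 1.5), and let
$$\gamma(\eta)=e^{-\pi\mathrm i\eta|p|^2/\varepsilon},\qquad\gamma=\gamma(\varepsilon).$$

**Definition 1.1** (cyclic products). A tuple $y=(y_j)_{j\in\mathbb Z/n\mathbb Z}$ of affine operators has *type* $\epsilon\in\{0,\pm1\}$ if $\langle y_j,y_k\rangle=\epsilon(\delta_{j+1,k}-\delta_{j-1,k})$. Put $y_{[i,j]}=y_i+\dots+y_j$. For type $0$ let $E(y)=\prod_jE(y_j)$. For types $\pm$ let
$$A^+(y)=E(y_0)E(y_{[0,1]})\cdots E(y_{[0,n-2]})\cdot E(y_{n-1})\cdots E(y_1),$$
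$$A^-(y)=E(y_1)\cdots E(y_{n-1})\cdot E(y_{[0,n-2]})\cdots E(y_{[0,1]})E(y_0),$$
with $A^\pm=1$ when $n=1$.

**Definition 1.2** (unitary non-stationary equation). Let $\tau\in\mathbb R$ and $\tau_n=\tau+n\varepsilon$. Let $\mu,\nu\in\mathbb R^N$ be the masses and $\lambda=\mu+\nu$. The equation for $(\psi_n)_{n\in\mathbb Z}\subset\mathscr H$ is $\psi_n=U_n\psi_{n-1}$, where
$$U_n=A^+(x+p+\tau_n-\lambda)\,E(x+\tau_n-\mu)\,E(x+\tau_n-\nu)\,A^-(x-p+\tau_n)\,\gamma. \tag{1.2}$$

Here a scalar is added to every entry of a tuple. The dictionary with (1.1) is in 1.2.1 below.

### 1.1 Connection formula: Main theorem

Let $\bar\mu$ be the mean of the $\mu_j$ and $\mu^\circ=\mu-\bar\mu$. Put $\sigma=\tau-\bar\lambda$, $\sigma_n=\sigma+n\varepsilon$, $L=N\varepsilon$ and
$$T_\mu(p)=\exp\Big(-2\pi\mathrm i\sum_{1\le j\le l\le N}\mu^\circ_jp_l\Big),\qquad X_\lambda=T_\lambda(x)^{-1},\qquad(\mathsf If)(p)=f(-p),$$
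$$\Pi_\mu=\prod_{k\ge1}\prod_{l=1}^NE(p_l-\mu_{l-k}-k\varepsilon),\qquad\Pi'_\mu=\prod_{k\ge1}\prod_{l=1}^NE(\mu_{l+k}-p_l-k\varepsilon).$$
The asymptotic data live in $\mathscr K=L^2(\mathsf D)\subset\mathscr H$, where $\mathsf D$ is the alcove
$$\mathsf D=\{p\mid p_j-p_{j+1}+\varepsilon>0\text{ for all }j\in\mathbb Z/N\mathbb Z\}.$$

Let $\Gamma$ be the elliptic gamma function with nomes
$$\mathsf p=e^{-2\pi b/L},\qquad\mathsf q=e^{-2\pi/(bL)}.$$
For vectors $z,u$, the symbol $\Gamma(cz/u)$ means $\prod_{j,l}\Gamma(cz_j/u_l)$. On the maximal torus $\mathbb T$ of $SU(N)$, with normalized Haar measure $dz$, take the positive measure
$$d\varpi=\frac{(\mathsf p;\mathsf p)_\infty^{N-1}(\mathsf q;\mathsf q)_\infty^{N-1}}{N!\,\prod_{j\ne l}\Gamma(z_j/z_l)}\,dz .$$
Put $z(p)_j=\exp\frac{2\pi\mathrm i}L\big(p_j+\varepsilon(\frac{N+1}2-j)\big)$. This maps $\mathsf D$ onto a fundamental domain of $S_N$ in $\mathbb T$. Dividing by the square root of the density, we identify $\mathscr K$ with $L^2(\mathbb T,\varpi)^{S_N}$.

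**Definition 1.3** (elliptic Fourier transform [21]). For $\mathsf p^{1/2N}<|t|<1$ let
$$(\mathbb M(t)f)(u)=\int_{\mathbb T}\frac{\Gamma(tz/u)}{\Gamma(t^N)}f(z)\,d\varpi(z).$$
For $|t|=1$ take the strong limit, which exists by Lemma 5.1. We write $\mathbb M(t)^\top$ for the transpose.

Finally, put $G_\mu=\Gamma(\sqrt{\mathsf{pq}}\,z/z(\mu))$ and
$$t=e^{2\pi\mathrm i\tau/L},\qquad s=e^{2\pi\mathrm i\sigma/L},\qquad m=(z(\mu),z(\nu))\in U(1)^{2N}.$$

**Theorem 1.4.** *Let $N\ge2$, and let $\tau,\mu,\nu$ be real.*

*(1) There are unimodular constants $c_n$ such that every solution of (1.2) has unique data $\phi,\chi\in\mathscr K$ with*
$$\lim_{n\to-\infty}\|\psi_n-\gamma(\tau_n)\phi\|=0,\qquad\lim_{n\to+\infty}\|\psi_n-c_nX_\lambda\gamma(-\sigma_{n+1})\mathsf I\chi\|=0. \tag{1.3}$$
*The maps $\psi_0\mapsto\phi$ and $\psi_0\mapsto\chi$ are unitary from $\mathscr H$ onto $\mathscr K$.*

*(2) Write $\phi=\Pi_\mu\Pi_\nu\hat\phi$, $\chi=\Pi'_{\mu-\bar\lambda}\Pi'_{\nu-\bar\lambda}\hat\chi$ and $\hat\chi=S\hat\phi$. There is a unimodular function $h$, depending only on $N,b,\varepsilon$, such that up to a constant phase*
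$$S=h(1/z)^{-1}\;\mathbb M(1/s)^\top\;G_{\mu-\tau}G_{\nu-\tau}\;\mathbb M(1/t)\;h(z). \tag{1.4}$$

Thus the kernel $S(w,z)$ is $h(z)/h(1/w)$ times a boundary value of the elliptic hypergeometric integral
$$\frac1{\Gamma(t^{-N})\Gamma(s^{-N})}\int_{\mathbb T}\Gamma\Big(\frac w{su}\Big)\,\Gamma\Big(\frac z{tu}\Big)\,\Gamma\Big(\frac{\sqrt{\mathsf{pq}}\,tu}m\Big)\,d\varpi(u). \tag{1.5}$$
This is Rains' $A_{N-1}$ integral with $2N+2N$ parameters [19]. As shown in [4], it is the star weight of the Bazhanov–Sergeev model [5].

### 1.2 Several remarks

**1.2.1.** In the notation of [3], put $\kappa=e^{-2\pi b\varepsilon}$ and
$$\mathsf x_j=e^{2\pi b(x_j+\tau_n-\lambda_j)},\quad q^{\vartheta_j-\vartheta_{j-1}}=e^{-2\pi bp_j},\quad d_j=-q^{1/2}e^{2\pi b\mu_j},\quad\overline d_j=-q^{1/2}e^{2\pi b\nu_j}.$$
Remove the Coulomb moduli $b_j$ by a gauge transformation, and replace $\varphi(-q^{1/2}e^{2\pi by})$ by $\Phi_b(y)$. Then the factorized form of higher root type of (1.1), conjugated by $q^{\Delta/2}$, becomes (1.2). We have dropped the two scalar factors depending only on $\Lambda=e^{2\pi bN\sigma_n}$.

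**1.2.2.** The Coulomb moduli return as the incoming momentum, $b_j=e^{-2\pi bp_j}$. The alcove is the region $\kappa b_j/b_{j+1}<1$, where $\mathsf T$ contracts every $\mathsf x_j$. Formally, an incoming solution with sharp momentum is a plane wave times the power series solution of (1.1) and its modular dual. We neither prove nor use this expansion, and the conjecture of [3] is not assumed.

**1.2.3.** The function $h$ is a choice of phase for the asymptotic waves, made once for all $\tau,\mu,\nu$. It does not affect the modulus of the kernel. We prove $h(z)/h(1/z)=\text{const}\cdot\Theta$, where
$$\Theta=\exp\Big(-\frac{2\pi\mathrm i}{3\varepsilon}\sum_jp_j^3\Big),$$
but we do not obtain a closed formula for $h$ itself.

**1.2.4.** As $\mu,\nu\to+\infty$, only $A^-$ and $\gamma$ survive in (1.2). The scattering operator of the limiting equation is $h^{-1}\mathbb M(1/t)h$ (Theorem 5.3).

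### 1.3 Relation to the quantum KZ equation and to duality walls

Connection matrices of quantum KZ equations of finite rank are elliptic $R$-matrices [12, 22]. For the Jackson integrals that occur after the mass truncation of [2, 3], a connection formula is due to Ito and Noumi [16]. Theorem 1.4 is a counterpart of these results in infinite rank, where no finite-dimensional integral representation of the solutions is known.

Gaiotto and Kim [13] attached the kernel (1.5) to a composition of two duality walls in five-dimensional $SU(N)$ gauge theory. They proposed that such kernels act on the instanton partition function without surface defect, with the equivariant parameters as nomes. The nomes in our theorem are different, and we do not use their proposal.

Several ideas in the proof have earlier sources. Cyclic products of dilogarithms occur in [3, 6, 10, 15]. Sinitsyn et al. [20] solve time-dependent problems by using commuting flows to separate the transitions. Our completeness proof uses Kato's smoothness method [17], with energies modelled on dimer Hamiltonians [14].

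### 1.4 Organization of the paper

Section 2 derives the operator identities from the pentagon identity. Section 3 constructs the scattering operator $F$ of the mass decoupling limit. In Section 4 we express $S$ through $F$ in two ways and obtain a star–star relation for $F$. Section 5 shows that this relation forces $F$ to be the elliptic Fourier transform. No elliptic hypergeometric identity is assumed. The two completeness statements are proved in the appendices.

### 1.5 Notations and convention

For $|\operatorname{Im}y|<(b+b^{-1})/2$,
$$\log E(y)=-\int_{\mathbb R+\mathrm i0}\frac{e^{-2\mathrm iyw}}{4\sinh(bw)\sinh(w/b)}\frac{dw}w .$$
We use the following standard facts [9]. The function $E$ is unimodular on $\mathbb R$. For each $c<2\pi b$ we have $E(y)=1+O(e^{c\operatorname{Re}y})$ as $\operatorname{Re}y\to-\infty$, uniformly on closed substrips. Moreover,
$$E(y)E(-y)=g(y):=E(0)^2e^{-\pi\mathrm iy^2},\qquad|E(y\pm\mathrm ib/2)|^{\pm2}=1+e^{2\pi by}\quad(y\in\mathbb R), \tag{1.6}$$
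$$E(\ell')E(\ell)=E(\ell)E(\ell+\ell')E(\ell')\qquad\text{if }\langle\ell,\ell'\rangle=1. \tag{1.7}$$
By the maximum principle, $|E(y)|\le1$ and $|E(-y)|^{-1}\le1$ for $-b/2\le\operatorname{Im}y\le0$. Also
$$g(\ell)\ell'g(\ell)^{-1}=\ell'+\langle\ell',\ell\rangle\ell.$$

The elliptic gamma function is
$$\Gamma(z)=\prod_{j,k\ge0}\frac{1-\mathsf p^{j+1}\mathsf q^{k+1}/z}{1-\mathsf p^j\mathsf q^kz},\qquad\Gamma(z)\Gamma(\mathsf{pq}/z)=1.$$

We write $y^\uparrow_j=y_{j+1}$. Then $\gamma x\gamma^{-1}=x+p^\uparrow-p$, and the entries of $x-p$ commute with those of $x+p^\uparrow$. Let $\mathsf J,\varrho,\mathsf P$ be unitaries with the adjoint actions
$$\mathsf J:(p_j,x_j)\mapsto(x_j,p_{j+1}),\quad\varrho:(p_j,x_j)\mapsto(p_{j+1},x_{j+1}),\quad\mathsf P:(p_j,x_j)\mapsto(-p_{1-j},x_{-j}).$$
We take $\varrho$ and $\mathsf P$ to be changes of variables, and $\mathsf J^2=\varrho$. They preserve $\mathscr K$, where $\varrho$ acts by $z\mapsto e^{2\pi\mathrm i/N}z$ and $\mathsf P$ by $z\mapsto1/z$. The sign $\doteq$ means equality up to a unimodular scalar.

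## 2 Pentagon identity and cyclic products

**Lemma 2.1.** *Let $y$ have type $\pm$, and let $y'$ arise from $y$ by replacing the neighbours $y_j,y_{j+1}$ by their sum. Then*
$$A^+(y)=E(y_j)A^+(y')E(y_{j+1}),\qquad A^-(y)=E(y_{j+1})A^-(y')E(y_j). \tag{2.1}$$
*In particular $A^\pm$ is invariant under rotation of the tuple, and $A^-(y)$ is $A^+$ of the reversed tuple.*

The cyclic invariance is the unitary version of [3, Section 2.1].

*Proof.* The tuple $y'$ has the same type as $y$. For type $+$ we use induction on the length $n$, the case $n=2$ being clear. For $j=0$, (2.1) is the definition. So it suffices to compare two consecutive values of $j$, say $1$ and $2$.

Put $A'=A^+(y_{[1,3]},y_4,\dots,y_n)$, which commutes with $y_2$. By induction the two expressions are
$$E(y_1)E(y_1+y_2)A'E(y_3)E(y_2),\qquad E(y_2)E(y_1)A'E(y_2+y_3)E(y_3).$$
By (1.7), both equal $E(y_1)E(y_1+y_2)E(y_2)A'E(y_2+y_3)E(y_3)$. Reversing the tuple gives type $-$. ∎

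**Lemma 2.2** (inversion). *The operator $C^\pm(y)=A^\pm(y)A^\pm(-y)$ is obtained from $A^\pm(y)$ by replacing every $E$ by $g$. If $\ell$ commutes with $\sum y_k$, then*
$$C^\pm(y)\,\ell\,C^\pm(y)^{-1}=\ell-\sum_k\langle\ell,y_k\rangle\,y_{k\mp1}. \tag{2.2}$$

*Proof.* We treat type $+$ by induction, the case $n=2$ being immediate. Conjugation by $g(y_2)$ sends $(y_1,y_2+y_3)$ to $(y_1+y_2,y_3)$ and fixes $y_4,\dots,y_n$. Apply (2.1) with $j=1$ to $A^+(y)$ and with $j=2$ to $A^+(-y)$. This gives
$$C^+(y)=E(y_1)\,W\,E(-y_3),\qquad W=C^+(y_1+y_2,y_3,\dots)\,g(y_2).$$
Put $e_k=\langle\ell,y_k\rangle$. By induction,
$$W\ell W^{-1}=\ell-\sum_ke_ky_{k-1}-e_3y_1.$$
In particular $Wy_3W^{-1}=y_1$, so $C^+(y)=g(y_1)W$. The bracket of $W\ell W^{-1}$ with $y_1$ is $e_3$, which proves (2.2). ∎

Since $g$ is even, $A^\pm(y)=C^\pm(y)A^\pm(-y)^{-1}=A^\pm(-y)^{-1}C^\pm(y)$. Comparing adjoint actions, we get for every scalar $c$
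$$C^-(x-p+c)\,\gamma\doteq\varrho\,e^{\pi\mathrm i|x|^2},\qquad\gamma\,C^+(x+p+c)\doteq\varrho^{-1}e^{\pi\mathrm i|x|^2}. \tag{2.3}$$

**Lemma 2.3** (Yang–Baxter relations). *Let $u$, $w$, $y$ differ from $p$, $x$, $x-p$ respectively by constant vectors. Then*
$$E(u)A^+(w+u)E(w)=E(w)A^+(w+u^\uparrow)E(u),$$
$$E(u)E(y+u)A^-(y)=A^-(y)E(y+u^\uparrow)E(u).$$

*Proof.* The $2N$-tuple $(u_1,w_1,u_2,w_2,\dots)$ has type $+$. Apply (2.1) to all pairs $(u_j,w_j)$, or to all pairs $(w_j,u_{j+1})$. This gives the two sides of the first identity.

The tuple $(-u_1,w_1,-u_2,\dots)$ has type $-$, and in the same way
$$E(w)A^-(w-u)E(-u)=E(-u)A^-(w-u^\uparrow)E(w).$$
Multiply by $E(u)$ on the left and by $E(-u)^{-1}=g(u)^{-1}E(u)$ on the right. Since $g(u)wg(u)^{-1}=w+u^\uparrow-u$, we get the second identity with $y=w-u$. ∎

## 3 Mass decoupling limit

**Lemma 3.1.** *Let $y_j=x_j+\ell_j(p)+e_j$ be a tuple of type $0$ or $\pm$, with fixed linear forms $\ell_j$ and constants $e_j\le\eta+C$. Let $W$ be the corresponding operator $E(y)$ or $A^\pm(y)$. Then*
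$$\|(W^{\pm1}-1)\gamma(\eta)\phi\|=O(\eta^{-2})\qquad(\eta\to-\infty),$$
*uniformly in the $e_j$ and for $\phi$ in a bounded subset of $C_c^\infty(\mathsf D)$.*

*Proof.* By unitarity it suffices to treat one factor $E(y_I)$, where $I$ is a proper cyclic interval. Conjugation by a Gaussian in $p$ removes $\ell_I(p)$.

Pass to the position variable $X$, with $x_j=X_j-X_{j+1}$. By non-stationary phase, $\gamma(\eta)\phi$ is $O((|X|+|\eta|)^{-M})$ for every $M$, unless $\varepsilon X/\eta$ lies in a small neighbourhood of the support of $\phi$. In that region $x_I+e_I\le\delta\eta$ for some $\delta>0$ and all large $|\eta|$, so $E-1$ is exponentially small. ∎

We use Cook's argument in the following form. Suppose that $W_n:\mathscr K\to\mathscr H$ are isometries and that $\|U_nW_{n-1}\phi-W_n\phi\|$ is summable at one end of $\mathbb Z$ for a dense set of $\phi$. Then for each $\phi$ exactly one solution is asymptotic to $W_n\phi$ at that end. If the summable bound is uniform in a parameter and each $U_n$ and $W_n$ converges strongly, then these solutions converge.

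By (2.3), the limit of (1.2) as $\mu,\nu\to+\infty$ has two forms:
$$U^0(\tau)=A^-(x-p+\tau)\,\gamma\;\doteq\;A^-(p-x-\tau)^{-1}\varrho\,e^{\pi\mathrm i|x|^2}. \tag{3.1}$$
The *decoupled equation* is $\psi_n=U^0(\tau_n)\psi_{n-1}$. To fix phases, we use the first form for $n\le0$ and the second for $n\ge1$. Note that $\mathsf J^{-1}(p_j-x_j)\mathsf J=x_{j-1}-p_j$. So Lemma 3.1 gives, for all $\phi,\chi\in\mathscr K$, a solution with the first of the following asymptotics and a solution with the second:
$$\psi_n\sim\gamma(\tau_n)\phi\quad(n\to-\infty),\qquad\psi_n\sim\varrho^n\mathsf J\gamma(-\tau_{n+1})\chi\quad(n\to+\infty). \tag{3.2}$$

**Proposition 3.2.** *Every solution of the decoupled equation has both asymptotics (3.2). The unitary operator $F(\tau):\phi\mapsto\chi$ satisfies $F(-\tau)\doteq F(\tau)^*$. It extends to a bounded, weakly continuous function on the strip $-b/2N<\operatorname{Im}\tau\le0$, holomorphic in the interior.*

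*Proof.* Appendix A shows that every solution has the first asymptotics.

By (3.1), $U^0(\tau)^{-1}\doteq\varrho^{-1}\mathsf JU^0(-\tau)\mathsf J^{-1}$, and $\varrho$ commutes with $U^0$. Hence, up to phases, $\psi'_n=\varrho^n\mathsf J\psi_{-1-n}$ solves the equation with parameter $-\tau$. This substitution exchanges the two expressions in (3.2) without changing the data. The second asymptotics and $F(-\tau)\doteq F(\tau)^{-1}$ follow.

Locally uniformly in real $\tau$, the operator $F(\tau)$ is the weak limit of
$$1_{\mathsf D}\,\gamma(\tau_{n+1})\mathsf J^{-1}\varrho^{-n}\,U^0(\tau_n)\cdots U^0(\tau_{1-n})\,\gamma(\tau_{-n})\,1_{\mathsf D}.$$
In the strip, every dilogarithm factor in either form of (3.1) is a contraction. It is holomorphic in $\tau$ and strongly continuous up to the real axis. The two outer Gaussians are bounded on $\mathsf D$ uniformly in $n$. So the matrix elements are uniformly bounded, and by the two-constants theorem they converge locally uniformly on the half-closed strip. ∎

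## 4 Contiguity and the star–star relation

### 4.1 Wave operators

Lemma 3.1 gives an isometry $\Omega_-:\phi\mapsto\psi_0$ satisfying the first relation in (1.3).

For the other end, note that $X_\lambda pX_\lambda^{-1}=p-\lambda^\circ$ and $X_\lambda\varrho X_\lambda^{-1}=e^{2\pi\mathrm i\lambda\cdot x}\varrho$. Replace the two factors $E$ and the factor $A^-$ in (1.2) by their Gaussians. By (2.3) the result is, up to a phase, $X_\lambda U^1(\sigma_n)X_\lambda^{-1}$, where
$$U^1(\sigma)=A^+(x+p+\sigma)e^{-\pi\mathrm i|x|^2}\varrho=\varrho\,\mathsf J\mathsf P\,U^0(\sigma)\,\mathsf P\mathsf J^{-1}. \tag{4.1}$$
Replacing $A^+$ as well gives $U_n^\infty\doteq X_\lambda\gamma^{-1}X_\lambda^{-1}$. Define $c_n$ by $c_0=1$ and the requirement that the outgoing wave in (1.3) evolve exactly under $U_n^\infty$.

Write each block of $U_n$ as its Gaussian times the inverse block with opposite argument, and move the Gaussians to the left. Then $U_n$ is $U_n^\infty$ times four inverse blocks. By (2.2) and (2.3), their arguments have the form $-x_j+\ell_j(p)+e_j$ up to rotation, with $e_j\le-\sigma_n+C$. After conjugation by $X_\lambda\mathsf I$, Lemma 3.1 applies. It gives an isometry $\Omega_+:\chi\mapsto\psi_0$ satisfying the second relation in (1.3).

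Both estimates are uniform when a common positive constant is added to all masses, provided late times are measured by $\sigma_n$. Put
$$\hat\Omega_-=\Omega_-\Pi_\mu\Pi_\nu,\qquad\hat\Omega_+=\Omega_+\Pi'_{\mu-\bar\lambda}\Pi'_{\nu-\bar\lambda},\qquad S=\hat\Omega_+^*\hat\Omega_- .$$

**Lemma 4.1.** $\ \gamma(\bar\mu-\varepsilon/2)\,T_\mu\,E(p-\mu)\,\Pi_\mu/\Pi'_\mu\doteq\Theta^{1/2}G_\mu .$

*Proof.* We start from the product formula of [18]:
$$\prod_{n\le0}E(y+nL)\prod_{n\ge1}E(-y-nL)^{-1}=e^{-\pi\mathrm iB(y)}\,\Gamma(\sqrt{\mathsf{pq}}\,e^{2\pi\mathrm iy/L}).$$
Here $B(y)=\frac{y^3}{3L}+\frac{y^2}2+B_1y+B_0$ with real $B_0,B_1$. To check it, apply Poisson summation to the third logarithmic derivative, and fix the quadratic term by shifting $y$ by $L$.

Take the product over $y_{lj}=p_l-\mu_j+\varepsilon(j-l)$ for $1\le j,l\le N$. By (1.6), $E(p-\mu)\Pi_\mu/\Pi'_\mu$ equals $G_\mu$ times the exponential of
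$$-\pi\mathrm i\sum_{j,l}B(y_{lj})+\pi\mathrm i\sum_{l<j}y_{lj}^2.$$
Since $\sum p_l=0$, the part of this which depends on $p$ is
$$-\frac{\pi\mathrm i}{3\varepsilon}\sum_lp_l^3+\frac{\pi\mathrm i}\varepsilon\Big(\bar\mu-\frac\varepsilon2\Big)|p|^2+2\pi\mathrm i\sum_{j\le l}\mu_j^\circ p_l .\qquad∎$$

### 4.2 Shift of the masses

**Lemma 4.2.** *Let a dot denote the replacement of $\mu$ by $\dot\mu=\mu^\uparrow-\varepsilon$. Put $y=x-p+\tau_n$, $u=p-\mu$, $v=p-\nu$ and*
$$B_n=A^+(y+\dot u+v)\,E(y+\dot u)\,E(u). \tag{4.2}$$
*Then $B_nU_n=\dot U_nB_{n-1}$ and $B_0\hat\Omega_\pm\doteq\dot{\hat\Omega}_\pm$. Hence $\dot S\doteq S$. The same holds with $\mu$ and $\nu$ exchanged.*

*Proof.* We have $U_n=A^+(y+v+u)E(y+v)\cdot E(y+u)A^-(y)\gamma$. By Lemma 2.3,
$$B_nU_n=A^+(y+\dot u+v)E(y+\dot u)\cdot E(y+v)A^+(y+v+u^\uparrow)\cdot A^-(y)E(y+u^\uparrow)E(u)\gamma .$$
The factors $A^+(y+v+u^\uparrow)$ and $A^-(y)$ commute, and
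$$\gamma B_{n-1}\gamma^{-1}=A^+(y+v+u^\uparrow)E(y+u^\uparrow)E(u).$$
This proves the first identity.

On incoming waves, $B_n$ acts asymptotically as $E(u)$, by Lemma 3.1. Since $\Pi_{\dot\mu}=E(u)\Pi_\mu$, we get the claim for $\hat\Omega_-$.

On outgoing waves, Lemma 3.1 lets us replace the first two factors of $B_n$ by their Gaussians. Call the result $B_n^\infty$. From $X_{\dot\lambda}^{-1}X_\lambda=e^{-2\pi\mathrm i\mu^\uparrow\cdot x}$ and (2.3) we get
$$X_{\dot\lambda}^{-1}B_n^\infty X_\lambda\doteq\gamma^{-1}\varrho^{-1}E(p+\nu-\bar\lambda).$$
As $\dot\sigma=\sigma+\varepsilon$, this gives $\dot\chi\doteq\varrho^{-1}E(\nu-\bar\lambda-p)\chi$. Finally,
$$\varrho^{-1}E(\nu-\bar\lambda-p)\Pi'_{\nu-\bar\lambda}\varrho=\Pi'_{\nu-\bar\lambda+\varepsilon},\qquad\varrho^{-1}\Pi'_{\mu-\bar\lambda}\varrho=\Pi'_{\dot\mu-\bar\lambda+\varepsilon},$$
which proves the claim for $\hat\Omega_+$. ∎

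**Proposition 4.3.** $\ S\doteq\mathsf PF(\sigma)\mathsf P\;\Theta\,G_{\mu-\tau}G_{\nu-\tau}\;F(\tau)$. *In particular, $S$ is unitary.*

*Proof.* Add $k\varepsilon$ to all masses, where $k\in N\mathbb Z$ and $k\to+\infty$. The symbols $\mu,\nu,\sigma$ keep their original values. By Lemma 4.2, $S$ changes only by a phase, while the factors $\Pi,\Pi'$ tend to $1$ on $\mathsf D$. The blocks of (1.2) now pass from $1$ to their Gaussians at the separated times $n\approx0$, $k$ and $2k$.

Let $\psi$ have incoming datum $\phi$, where $f=F(\tau)\phi\in C_c^\infty(\mathsf D)$. Such $\phi$ are dense. Let $\tilde\psi$ have outgoing datum $\chi$. Fix a large $M\in N\mathbb Z$. We write $\approx$ for equality up to a phase and an error that vanishes when first $k\to\infty$ and then $M\to\infty$.

*Step 1: early times.* For fixed $n$, $U_n\to U^0(\tau_n)$ strongly. By the uniformity in Section 4.1, $\psi_n$ converges to the decoupled solution with datum $\phi$. Hence $\psi_M\approx\mathsf J\gamma(-\tau_{M+1})f$.

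*Step 2: late times.* For fixed $n$, $U_{2k+n}\to X_\lambda U^1(\sigma_n)X_\lambda^{-1}$ strongly, up to phases. By (4.1), the limiting solutions are $X_\lambda\varrho^n\mathsf J\mathsf P\psi_n^0$, where $\psi^0$ solves the decoupled equation with parameter $\sigma$. Since $\varrho^n\mathsf J\mathsf P\varrho^n\mathsf J\doteq\mathsf I\mathsf P$, we get from (3.2)
$$\tilde\psi_{2k-M}\approx X_\lambda\mathsf J\,\gamma(\sigma_{-M})\,\mathsf PF(\sigma)^{-1}\mathsf P\chi .$$

*Step 3: intermediate times.* For $M\le n\le2k-M$ put
$$f_n=\gamma(-\tau_{n+1})\prod_{l\le n-k}\prod_{j=1}^NE(p_{j-l}+\tau_l-\mu_j)\,E(p_{j-l}+\tau_l-\nu_j)\cdot f .$$
Use the second form of (3.1) in $U_n$. The vectors $\varrho^n\mathsf Jf_n$ solve the equation exactly if the factors $A^+$ and $A^-(p-x-\tau_n)^{-1}$ are omitted.

In the factors of $f_n$ with $l>0$, write $E(y)=g(y)/E(-y)$. The linear phases of these Gaussians cancel over any $N$ consecutive values of $l$. Hence $f_n$ is $\gamma(-n^*\varepsilon)$ applied to a member of a bounded subset of $C_c^\infty(\mathsf D)$, where $n^*=\min(n,2k-n)$.

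The constants in the two omitted factors are $\tau_{n-2k}-\lambda_j$ and $-\tau_n$. Both are at most $-n^*\varepsilon+C$. By Lemma 3.1, conjugated by $\mathsf J$, the error at step $n$ is $O((n^*)^{-2})$. Summing the errors gives $\psi_{2k-M}\approx\mathsf Jf_{2k-M}$.

*Step 4: matching.* The scalar product of $\tilde\psi_n$ and $\psi_n$ is independent of $n$. We evaluate it at $n=2k-M$, using $X_\lambda\mathsf J=\mathsf JT_\lambda^{-1}$. It is approximately the scalar product of $\chi$ with
$$\mathsf PF(\sigma)\mathsf P\,\gamma(-\sigma_{-M})\,T_\lambda f_{2k-M}.$$
Put $\tilde\mu=\mu-\tau_{k-M}$ and $\tilde\nu=\nu-\tau_{k-M}$. The double product in $f_{2k-M}$ is $E(p-\tilde\mu)\Pi_{\tilde\mu}E(p-\tilde\nu)\Pi_{\tilde\nu}$, and $\Pi'_{\tilde\mu},\Pi'_{\tilde\nu}\to1$. The sum of the means of $\tilde\mu$ and $\tilde\nu$ is $\varepsilon-\sigma_{-M}-\tau_{2k-M+1}$. So Lemma 4.1 gives
$$\gamma(-\sigma_{-M})T_\lambda f_{2k-M}\approx\Theta\,G_{\mu-\tau}G_{\nu-\tau}f.$$
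All the phases are independent of $\phi$ and $\chi$, and the proposition follows. ∎

*Proof of Theorem 1.4 (1).* Appendix B shows that $\Omega_-$ is onto. Since $S$ is unitary, $\Omega_+$ is onto as well. ∎

### 4.3 Reflection of the Dynkin diagram

Write $G^{(c)}=G_{\mu+c}G_{\nu+c}$.

**Proposition 4.4** (star–star relation). *Put $F_1=F(\tau)$ and $F_2=\mathsf PF(\sigma)\mathsf P\Theta$. There are unitary operators $F_3=F_3(\sigma)$ and $F_4=F_4(\tau)$, and a unimodular number $\omega=\omega(\tau,\sigma)$, such that*
$$F_2\,G^{(-\tau)}F_1=\omega\;G^{(\sigma-\tau)}F_4\,(G^{(\sigma)})^{-1}F_3\,G^{(0)} \tag{4.3}$$
*for all $m\in U(1)^{2N}$ with $\prod m_j=(t/s)^N$.*

*Proof.* The vectors $\tilde\psi_n=A^+(x+p+\tau_n-\lambda)^{-1}\psi_n$ evolve by
$$E(x+\tau_n-\mu)E(x+\tau_n-\nu)\,A^-(x-p+\tau_n)A^+(x+p^\uparrow+\tau_{n-1}-\lambda)\,\gamma ,$$
in which the two cyclic products commute. The operator $Y=\varrho T_\lambda\varrho^{-1}=T_\lambda e^{2\pi\mathrm i\lambda\cdot p}$ conjugates $x$ to $x+\lambda^\circ$. Hence $\mathsf PY$ exchanges the two cyclic products, and carries this equation to the same equation with parameters
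$$\tau'=\sigma-\varepsilon,\qquad\mu'_j=-\mu_{-j}-\varepsilon,\qquad\nu'_j=-\nu_{-j}-\varepsilon,\qquad\sigma'=\tau+\varepsilon .$$

As $n\to-\infty$ we have $\tilde\psi_n\sim\psi_n$. As $n\to+\infty$, (2.3) gives $\tilde\psi_n\sim X_\lambda e^{-\pi\mathrm i|x|^2}\varrho\gamma(-\sigma_n)\mathsf I\chi$ up to phases. Also
$$\mathsf PYX_\lambda e^{-\pi\mathrm i|x|^2}\doteq X_{\lambda'}e^{-\pi\mathrm i|x|^2}\mathsf PY.$$
Therefore the asymptotic data transform by
$$\phi'=\mathsf P\,\gamma(\bar\lambda+\varepsilon)\,Y\phi,\qquad\chi'\doteq\mathsf P\varrho^2\,\gamma(\bar\lambda+\varepsilon)\,T_\lambda^{-1}\chi .$$
From the definitions,
$$\mathsf P\Pi_{\mu'}\mathsf P=E(\mu-p)\Pi'_\mu,\qquad\varrho^{-2}\mathsf P\,\Pi'_{\mu'-\bar\lambda'}\,\mathsf P\varrho^2=E(p-\mu+\bar\lambda)\Pi_{\mu-\bar\lambda},$$
and likewise for $\nu$. So (1.6) and Lemma 4.1 give
$$\hat\phi'\doteq\mathsf P\,\Theta G^{(0)}\hat\phi,\qquad\hat\chi'\doteq\mathsf P\varrho^2\,(\Theta G^{(\sigma-\tau)})^{-1}\hat\chi .$$

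Apply Proposition 4.3 to both sets of parameters, and use
$$G_{\mu'-\tau'}G_{\nu'-\tau'}=\mathsf P\varrho\,(G^{(\sigma)})^{-1}\varrho^{-1}\mathsf P.$$
We obtain (4.3) with
$$F_3=\varrho^{-1}\mathsf PF(\sigma-\varepsilon)\mathsf P\Theta,\qquad F_4=\Theta\varrho^{-2}F(\tau+\varepsilon)\Theta^{-1}\varrho,$$
and with a phase $\omega$ that might depend on the masses.

Fix $\tau$ and $\sigma$. Every scalar suppressed in this section comes from reordering Gaussians and Weyl operators, from Lemma 4.1, or from a limit of such scalars. Before the limits, each has the form $e^{\mathrm iP}$ with $P$ a real polynomial of degree at most $3$ in the masses. Hence all fourth multiplicative differences of $\omega$ equal $1$.

By (4.3), $\omega$ is a smooth function of $m$, so it has the form $e^{\mathrm iP}$ itself. Being periodic, it is a constant times a monomial in $m$. Again by (4.3), it is symmetric in $m_1,\dots,m_{2N}$. Since $\prod m_j$ is fixed, $\omega$ is constant. ∎

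## 5 Scattering operator as elliptic Fourier transform

Let $s_\kappa$, $\kappa_N=0$, be the characters of $SU(N)$. Let $a(u,z)=\sum a_{\kappa\kappa'}s_\kappa(u)s_{\kappa'}(z)$ be smooth and symmetric in each variable. For a bounded operator $W$ on $\mathscr K$ put
$$a\circ W=\sum a_{\kappa\kappa'}\,s_\kappa Ws_{\kappa'} .$$
The series converges in norm, and $(aa')\circ W=a\circ(a'\circ W)$. This operation multiplies the kernel $W(u,z)$ by $a(u,z)$.

**Lemma 5.1.** *The operators $\mathbb M(t)$ and $\mathbb M(t)^\top$ extend to $|t|=1$, boundedly and strongly continuously on every Sobolev space. We have $\mathbb M(1)=1$, and $\mathbb M(t)$ is a rotation if $t^N=1$.*

*Proof.* By the Cauchy identity,
$$\frac{1-t^N}{\prod_{j,l}(1-tz_j/u_l)}=\sum_\kappa t^{|\kappa|}s_\kappa(z)\overline{s_\kappa(u)} .$$
With respect to the Weyl measure, this is the kernel of a diagonal operator with eigenvalues $t^{|\kappa|}$. We obtain $\mathbb M(t)$ by multiplying this kernel by a function that is smooth up to $|t|=1$.

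At $t=1$ that function equals $1$ on the diagonal $u=z$, because $(1-z)\Gamma(z)\to1/((\mathsf p;\mathsf p)_\infty(\mathsf q;\mathsf q)_\infty)$ as $z\to1$. Multiplying $t$ by an $N$-th root of unity rotates $u$. ∎

In the strip of Proposition 3.2 define
$$R(\tau)=\Gamma(z/tu)^{-1}\circ F(\tau).$$
This makes sense because $1/\Gamma$ is holomorphic outside the disc of radius $\mathsf{pq}$. The function $R$ is weakly continuous, and holomorphic in the interior. There $F(\tau)=\Gamma(z/tu)\circ R(\tau)$. For real $\tau,\sigma$ put
$$R_2=\Gamma(u/sz)^{-1}\circ F_2=\mathsf PR(\sigma)\mathsf P\Theta,\qquad R_3=\Gamma(u/sz)^{-1}\circ F_3,\qquad R_4=\Gamma(z/tu)^{-1}\circ F_4 .$$

**Lemma 5.2.** *For real $\tau,\sigma$ and $f_1,f_2\in\mathscr K$, we have for almost all $(\xi,\zeta)\in\mathbb T^2$*
$$(R_2^\top f_2)(\xi)\,(R(\tau)f_1)(\xi)=\omega\,(R_4^\top f_2)(\zeta)\,(R_3f_1)(\zeta). \tag{5.1}$$
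*In particular, both sides are constant.*

*Proof.* Take $m=\big(\sqrt{\mathsf{pq}}\,t\xi/r,\ r\zeta/(\sqrt{\mathsf{pq}}\,s)\big)$ with $r=\sqrt{\mathsf{pq}}$. Then (4.3) reads
$$\frac1{\Gamma(rz/s\xi)}\,F_2\,\frac{\Gamma(rz/\xi)}{\Gamma(r\zeta/tsz)}\,F_1\,\frac1{\Gamma(rz/t\xi)}=\frac\omega{\Gamma(r\zeta/tz)}\,F_4\,\frac{\Gamma(r\zeta/z)}{\Gamma(rz/ts\xi)}\,F_3\,\frac1{\Gamma(r\zeta/sz)}, \tag{5.2}$$
where functions of $z$ act by multiplication. This holds on the whole circle $|r|=\sqrt{\mathsf{pq}}$. The operators $F_i$ and the number $\omega$ do not depend on $r$, so it holds for $\mathsf{pq}<|r|<1$ by analytic continuation.

Apply (5.2) to $f_1$ and integrate against $f_2\,d\varpi$. The left side becomes $\int\Gamma(rz/\xi)\Psi_r(\xi,\zeta;z)\,d\varpi(z)$, where
$$\Psi_r=\frac1{\Gamma(r\zeta/tsz)}\;F_2^\top\Big[\frac{f_2}{\Gamma(rz/s\xi)}\Big]\;F_1\Big[\frac{f_1}{\Gamma(rz/t\xi)}\Big].$$
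This is an $L^1$-valued function of $(r,\xi,\zeta)$, smooth up to $r=1$. Its expansion in the $s_\kappa(\xi)$ therefore has rapidly decreasing coefficients.

Divide by $\Gamma(r^N)$, integrate against a smooth symmetric function of $\xi$ and $\zeta$, and let $r\uparrow1$. By Lemma 5.1, $\mathbb M(r)^\top s_\kappa\to s_\kappa$ uniformly on $\mathbb T$, with a bound polynomial in $\kappa$. So we may take the limit term by term. As a distribution, the limit is
$$\Psi_1(\xi,\zeta;\xi)=\frac{(R_2^\top f_2)(\xi)\,(R(\tau)f_1)(\xi)}{\Gamma(\zeta/ts\xi)} .$$
In the same way, the right side tends to $\omega\,(R_4^\top f_2)(\zeta)(R_3f_1)(\zeta)/\Gamma(\zeta/ts\xi)$. The common factor is nonzero almost everywhere. ∎

**Theorem 5.3.** *There is a unimodular function $h$ such that, for all real $\tau$,*
$$F(\tau)\doteq h^{-1}\,\mathbb M(1/t)\,h .$$
*It satisfies $h(z)/h(1/z)\doteq\Theta$.*

*Proof.* *Step 1: non-vanishing.* Let $Z$ be a symmetric set of positive measure, and suppose that $1_ZR(\tau)=0$ for all real $\tau$. Then $1_ZR$ vanishes in the whole strip. Hence $1_ZF$ vanishes in the interior, and by continuity on the real axis. This contradicts unitarity.

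Choose $\sigma$ with $R(\sigma)\ne0$, and then $f_2$ with $R_2^\top f_2\ne0$. Taking $Z=\{R_2^\top f_2\ne0\}$, we find $\tau$ and $f_1$ for which the constant (5.1) is nonzero. Thus $R_2^\top f_2\neq0$ almost everywhere, and $e=1/R_2^\top f_2$ belongs to $\mathscr K$.

*Step 2: rank one.* Keep $\sigma$ and $f_2$ fixed. By (5.1), for every real $\tau$ we have $R(\tau)f_1=\beta_\tau(f_1)\,e$ with a bounded functional $\beta_\tau$, and $\ker R_3\subset\ker\beta_\tau$.

If $\beta_\tau\ne0$, then $R_4^\top f_2\neq0$ almost everywhere, so the two kernels are equal. As $R_3$ does not depend on $\tau$, all the $\beta_\tau$ are multiples of a single functional $f\mapsto\int hf\,d\varpi$, with $0\ne h\in\mathscr K$. Hence $R(\tau)$ has the kernel $c(\tau)e(u)h(z)$. By analytic continuation this remains true throughout the strip.

*Step 3: boundary values.* In the interior of the strip we now have, for bounded $f,f'$,
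$$\int f'\,F(\tau)f\,d\varpi=c'(\tau)\int f'e\;\mathbb M(1/t)(hf)\,d\varpi . \tag{5.3}$$
Both integrals are continuous up to the real axis. The form on the right does not vanish there. Indeed, $e\ne0$ almost everywhere, and $\mathbb M(1/t)$ is either a rotation or has a continuous nonzero kernel off the set $\bigcup_{j,l}\{z_j=tu_l\}$. So $c'$ extends continuously, and (5.3) holds for real $\tau$.

*Step 4: unimodularity.* From $F(-\tau)\doteq F(\tau)^*$ we get $R(-\tau)\doteq R(\tau)^*$. Hence $e$ is proportional to $\bar h$. At $\tau=0$, (5.3) says that the unitary $F(0)$ is multiplication by a constant times $|h|^2$. So we may normalize $|h|=1$.

Then $F(\tau)=c''(\tau)\,h^{-1}\mathbb M(1/t)h$, and it remains to see that $|c''(\tau)|=1$. We know that $\mathbb M(1/t)$ is a multiple of a unitary operator, so it suffices to compute its norm on a sequence of vectors. For $t^N=1$ it is a rotation, so assume $t^N\ne1$.

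Take $f\,\overline{s_\kappa}$, where $f$ is smooth with small support near a generic point and all $\kappa_j-\kappa_{j+1}\to\infty$. Multiplied by the Weyl denominator, this vector is the antisymmetrization of $f(z)\prod_jz_j^{-\kappa_j-N+j}$. On such vectors the Cauchy operator of Lemma 5.1, with parameter $1/t$, acts asymptotically by a constant phase and the substitution
$$z_j=tu_j\quad(j<N),\qquad z_N=t^{1-N}u_N$$
in $f$. This follows by expanding $f$ in a Fourier series, since the eigenvalue at $\kappa$ is $t^{-\sum_j(\kappa_j-\kappa_N)}$. Different terms of the antisymmetrization are asymptotically orthogonal.

Put $\Gamma_0(x)=(1-x)\Gamma(x)$, and let $D(z)=\Gamma_0(1)/\Gamma_0(z/z)$ be the density of $\varpi$ with respect to the Weyl measure. The ratio of the norms of image and source is then asymptotically a quadratic mean of
$$\frac{|\Gamma_0(z/tu)|}{|\Gamma_0(t^{-N})|}\sqrt{D(z)D(u)}$$
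along the above substitution. On the unit circle $|\Gamma_0(x)|=|\Gamma_0(1/x)|$, and all factors in this expression cancel. So the ratio is $1$, and $|c''(\tau)|=1$.

Finally, $1/e=R_2^\top f_2$ is proportional both to $h(z)$ and to $\Theta\,h(1/z)$. ∎

*Proof of Theorem 1.4 (2).* Substitute Theorem 5.3 into Proposition 4.3. We have $\mathsf P\mathbb M(1/s)\mathsf P=\mathbb M(1/s)^\top$. The function $h(1/z)\Theta/h(z)$, which appears between the two transforms, is constant. This gives (1.4). ∎

## A Completeness in the mass decoupling limit

We show that every solution of the decoupled equation has the incoming asymptotics (3.2).

### A.1 A monotone energy

For an affine operator $\ell$ put $[\ell]_f=\|e^{\pi b\ell}f\|^2\in[0,\infty]$. For a family $\mathcal L$ put $[\mathcal L]_f=\sum_{\ell\in\mathcal L}[\ell]_f$. We write $W:\mathcal L\to\mathcal L'$ if $[\mathcal L]_f=[\mathcal L']_{Wf}$ for all $f$. The mutation rule of [11] takes the following form.

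**Lemma A.1.** *If $\langle\ell,y\rangle=1$, then $E(y):\{\ell\}\to\{\ell,\ell+y\}$. If $\langle\ell,y\rangle=-1$, then $E(y):\{\ell,\ell+y\}\to\{\ell\}$.*

*Proof.* In the first case represent $\ell$ as $\frac1{2\pi\mathrm i}\partial_y$. The domain of $e^{\pi b\ell}$ is the Hardy space of the strip $-b/2<\operatorname{Im}y<0$, and $e^{\pi b\ell}f=f(\cdot-\mathrm ib/2)$. Since $\ell+y=g(y)\ell g(y)^{-1}$, we have $[\ell+y]_{Ef}=[\ell]_{f/E(-y)}$.

The functions $E(y)$ and $1/E(-y)$ are bounded and zero-free on the strip. The sum of their squared moduli is bounded below, and by (1.6) it equals $1$ on the lower edge. This proves the first rule, including the equality of domains. The second rule follows from the first and $E(y)=g(y)E(-y)^{-1}$. ∎

Let $y=x-p+\tau_n$. By (2.1), $A^-(y)=E(y_j)A'E(y_{j-1})$, where $A'$ commutes with $p_j$. Hence
$$A^-(y):\{p_j,\ p_j+y_{j-1}\}\to\{p_j,\ p_j+y_j\}.$$
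Here $p_j+y_j=x_j+\tau_n$ and $\gamma^{-1}(p_j+y_{j-1})\gamma=x_{j-1}+\tau_n$. For a solution put
$$K_n=\sum_j[p_j]_{\psi_n},\qquad V_n=\sum_j[x_j+\tau_n]_{\psi_n}.$$
Then $K_n+V_n=K_{n-1}+e^{2\pi b\varepsilon}V_{n-1}$. We assume $K_0+V_0<\infty$, which holds for a dense set of $\psi_0$. It follows that
$$\sup_{n\le0}K_n<\infty,\qquad\sum_{n\le0}V_n<\infty . \tag{A.1}$$

Let $w>0$ be smooth, with $w(y)=1$ for $y\ge0$ and $w(y)=y^{-2}$ for $y\le-1$. We write $(\cdot,\cdot)$ for the scalar product.

**Lemma A.2.** *For $n\le0$ and $v$ in the domain of all $e^{-\pi bp_j}$,*
$$|(v,\psi_n-\gamma\psi_{n-1})|\le C\,(V_n+V_{n-1})^{1/2}\sum_{I,j}\|w(y_I)e^{-\pi bp_j}v\|,$$
*where $I$ runs over the nonempty proper cyclic intervals.*

*Proof.* Apply the factors of $A^-(y)$ in Definition 1.1 one at a time to $\gamma\psi_{n-1}$. For $1\le j<N$, let $f_j$ be the input of $E(y_{[0,j-1]})$ and $f'_j$ the output of $E(y_j)$. Then
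$$\psi_n-\gamma\psi_{n-1}=\sum_j(E(y_{[0,j-1]})-1)f_j+\sum_j(1-E(y_j)^{-1})f'_j .$$

The operator $p_j+y_j$ commutes with $y_1,\dots,y_{j-1}$, so $[p_j+y_j]_{f'_j}\le V_n$. For $0\le i\le j-2$ we have $\langle p_j+y_{j-1},y_{[0,i]}\rangle=\delta_{i,j-2}$. So Lemma A.1 gives
$$[p_j+y_{[0,j-1]}]_{f_j}\le[p_j+y_{j-1}]_{\gamma\psi_{n-1}}\le CV_{n-1}.$$

For $I=[0,j-1]$ we have $\langle p_j,y_I\rangle=-1$. As in the proof of Lemma A.1,
$$\|e^{-\pi b(p_j+y_I)}(E(y_I)^{-1}-1)v\|=\|e^{-\pi by_I}\big(E(y_I-\mathrm ib/2)^{-1}-1\big)e^{-\pi bp_j}v\| .$$
By Section 1.5, the function of $y_I$ on the right is $O(w)$. The same holds for the terms with $f_j'$, where $\langle p_j,y_j\rangle=1$ and the function is $e^{-\pi by}(E(y+\mathrm ib/2)-1)$. The Cauchy–Schwarz inequality finishes the proof. ∎

### A.2 Comparison with the Dirichlet problem

Extend $\phi\in C_c^\infty(\mathsf D)$ to a periodic function $\tilde\phi$ which is odd under reflection in each wall of $\mathsf D$. Put $\Phi_\eta=\gamma(\eta)\tilde\phi$. In the position variable, for $\eta<0$,
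$$\Phi_\eta(X)\doteq|\varepsilon/\eta|^{(N-1)/2}\,e^{\pi\mathrm i\varepsilon|X|^2/\eta}\,\big(e^{-\mathrm i\varepsilon\nabla^2/4\pi\eta}\tilde\phi\big)(\varepsilon X/\eta).$$
On odd functions, the last exponential is the Dirichlet propagator of $\mathsf D$. Hence restricting $\Phi_\eta$ to the simplex $\{x_j+\eta<0\text{ for all }j\}$ defines a unitary map from $\mathscr K$ onto $L^2$ of that simplex.

Write $\langle a\rangle=(1+|a|^2)^{1/2}$. Choose a point $p^{(j)}$ on the $j$-th wall, and put
$$\mathcal N(\eta)=\sum_j\big\|\langle x_j+\eta\rangle^{-2}\langle p-p^{(j)}\rangle^{-N}\Phi_\eta\big\| .$$
We claim that
$$\int\mathcal N(\eta)^2\,d\eta\le C\|\phi\|^2. \tag{A.2}$$
The function $f=\langle p-p^{(j)}\rangle^{-N}\tilde\phi$ has norm at most $C\|\phi\|$ and is odd in $\alpha=p_j-p_{j+1}+\varepsilon$. Fix the transverse momenta. Up to a constant and a phase, the value of $\gamma(\eta)f$ at $x_j+\eta=a$ is
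$$\int_0^\infty\sin(\pi\alpha a)\,e^{-\pi\mathrm i\eta\alpha^2/2\varepsilon}f\,d\alpha.$$
By Plancherel's theorem in $\eta$, its squared $L^2(d\eta)$ norm is
$$C\int_0^\infty\frac{\sin^2(\pi\alpha a)}\alpha|f|^2d\alpha\le C'|a|\int|f|^2d\alpha.$$
Integrating against $\langle a\rangle^{-4}da$ proves (A.2).

Let $J_\eta=\prod_j\iota(x_j+\eta)$, where $0\le\iota\le1$ is smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Fix $\theta=e^{-\delta|p|^2}$ with $\delta>0$. For $n\ll0$ put
$$v_\eta=\theta J_\eta\Phi_\eta,\qquad\Xi_n(\phi)=(v_{\tau_n},\psi_n).$$
By the unitarity just noted, the functional $\Xi_n$ has norm $\|J_{\tau_n}\theta\psi_n\|$.

**Lemma A.3.** $\displaystyle\ |\Xi_n(\phi)-\Xi_{n-1}(\phi)|\le C_\delta\,(V_n+V_{n-1})^{1/2}\int_{\tau_{n-1}}^{\tau_n}\mathcal N(\eta)\,d\eta .$

*Proof.* We use the Weyl calculus of [8, Chapter 7]. For an order function $\mathfrak m$, let $S(\mathfrak m)$ be the class of symbols all of whose derivatives are $O(\mathfrak m)$. Composition maps $S(\mathfrak m_1)\times S(\mathfrak m_2)$ to $S(\mathfrak m_1\mathfrak m_2)$, and symbols in $S(1)$ give bounded operators. All bounds below are uniform in $n$.

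Call an operator $O$ *admissible* if, for some $i$, its symbol lies in $S(\langle x_i+\tau_n\rangle^{-2}\langle p\rangle^{-M})$ for every $M$. This class is stable under conjugation by $\gamma(\eta)$ for bounded $\eta$. The calculus therefore gives
$$\|O\Phi_{\eta'}\|\le C\mathcal N(\eta)\qquad\text{for }\eta,\eta'\in[\tau_{n-1},\tau_n].$$

Now write
$$\Xi_n-\Xi_{n-1}=(v_{\tau_n},\psi_n-\gamma\psi_{n-1})+(\gamma^{-1}v_{\tau_n}-v_{\tau_{n-1}},\psi_{n-1}).$$
For $i\in I$ we have
$$w(y_I)\prod_kw(-x_k-\tau_n)\le C\langle x_i+\tau_n\rangle^{-2}\langle p\rangle^2,$$
and $J_{\tau_n}\in S(\prod_kw(-x_k-\tau_n))$. Hence $w(y_I)e^{-\pi bp_j}\theta J_{\tau_n}$ is admissible, and Lemma A.2 bounds the first term.

For the second term,
$$\gamma^{-1}v_{\tau_n}-v_{\tau_{n-1}}=\int_{\tau_{n-1}}^{\tau_n}\theta\,\gamma(\tau_{n-1}-\eta)\Big(\partial_\eta J_\eta+\frac{\pi\mathrm i}\varepsilon\big[|p|^2,J_\eta\big]\Big)\Phi_\eta\,d\eta .$$
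The operator in the integrand is a finite sum of terms $a(p)J'(x)$. Here $a$ is a polynomial times a decaying Gaussian, and $J'\in S(1)$ is supported in $|x_j+\eta|\le1$ for some $j$.

Commuting $e^{-\pi b(x_j+\tau_{n-1})}$ past $a(p)$ only translates $a$ in an imaginary direction. So $e^{-\pi b(x_j+\tau_{n-1})}a(p)J'(x)$ is admissible. Pairing with $e^{\pi b(x_j+\tau_{n-1})}\psi_{n-1}$ bounds the second term. ∎

By (A.1), (A.2) and Lemma A.3, the functionals $\Xi_n$ converge in norm as $n\to-\infty$.

To identify the limit, note that $\frac\varepsilon\eta\gamma(-\eta)(x_j+\eta)\gamma(\eta)$ tends to $p_j-p_{j+1}+\varepsilon$ in the strong resolvent sense. Hence $\gamma(-\eta)J_\eta\gamma(\eta)\to1_{\mathsf D}$ strongly. Since $\theta J_\eta\langle p\rangle^N$ is uniformly bounded, $\|v_\eta-\gamma(\eta)\theta\phi\|\to0$. The limit functional is therefore $(\Omega\theta\phi,\psi_0)$, where $\Omega$ is the incoming isometry.

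By (A.1), $\|(1-J_{\tau_n})\psi_n\|^2\le CV_n\to0$. Consequently
$$\|\Omega^*\psi_0\|\ge\lim_{n\to-\infty}\|J_{\tau_n}\theta\psi_n\|\ge\|\psi_0\|-\sup_{n\le0}\|(1-\theta)\psi_n\| .$$
The last term tends to $0$ with $\delta$, because $K_n$ is bounded and $\sum p_j=0$. So $\Omega^*$ is isometric on a dense set, and $\Omega$ is onto. ∎

## B Completeness with masses

We show that $\Omega_-$ is onto, using an energy that is monotone under the shift (4.2). Here $i,j,k,l$ are integers, Kronecker deltas are taken modulo the length of the tuple, and $c_{[i,i-1]}=0$.

**Lemma B.1.** *Let $c$ have type $+$ and let $\langle\ell,c_k\rangle=\delta_{k,i}-\delta_{k,i-1}$. Then*
$$A^+(c):\{\ell+c_{[k,i-1]}\}_{k\le i}\to\{\ell+c_{[i,l]}\}_{l\ge i-1},\qquad A^+(c):\{c_{[k,i]}\}_{k\le i}\to\{c_{[i,l]}\}_{l\ge i}.$$

*Proof.* We use induction on the length. The first rule is trivial for length $1$, and the second for length at most $2$.

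Write $A^+(c)=E(c_r)A^+(c')E(c_{r+1})$, with $r=i$ for the first rule and $r=i+1$ for the second. In both cases, the initial member with index $k$ has bracket $-\delta_{k,r+1}-\delta_{k,r+2}$ with $c_{r+1}$. By Lemma A.1, $E(c_{r+1})$ merges each member with $k\equiv r+1$ into the member with index $k+1$. What remains is the initial family for $c'$.

By induction, $A^+(c')$ produces the final members with $l\not\equiv r$. These have bracket $\delta_{l,r-1}$ with $c_r$, so $E(c_r)$ creates the missing ones. ∎

Use the notation of Lemma 4.2 with $n=0$. Put
$$c=y+u+v,\qquad a_i=p_i-i\varepsilon,\qquad\alpha_i=\mu_i-i\varepsilon,\qquad\beta_i=\nu_i-i\varepsilon.$$
Then $u_i=a_i-\alpha_i$, $v_i=a_i-\beta_i$ and $\dot u_i=a_i-\alpha_{i+1}$. Define
$$\mathcal L=\{a_i\}_{i\ge1}\ \cup\ \big\{a_i+c_{[i,j]}+e\ \big|\ 1\le i\le j,\ e\in\{0,-u_i,-v_i,-u_i-v_i\}\big\},$$
counted with multiplicity. This family is symmetric in $\mu$ and $\nu$.

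**Lemma B.2.** $\ [\mathcal L]_f\le[\dot{\mathcal L}]_{B_0f}$ *for all $f$.*

*Proof.* Lemma A.1 has the following consequence. If $d$ has type $0$ and $\langle\ell,d_k\rangle=\delta_{k,j}-\delta_{k,i}$, then
$$E(d):\{\ell,\ell+d_i\}\to\{\ell,\ell+d_j\}. \tag{B.1}$$

Apply this with $d=u$, noting that $\alpha_i+c_{[i,j]}=\alpha_{j+1}+\dot c_{[i,j]}$. Then $E(u)$ carries $\mathcal L$ to the family consisting of the $a_i$ and of
$$\{\alpha_{j+1},a_{j+1}\}+\dot c_{[i,j]}+\{0,-v_i\},\qquad1\le i\le j .$$

Now put $d=y+\dot u=\dot c-v$. The family just obtained is contained in the union of

- $a_{j+1}+\dot c_{[i,j]}+\{0,d_{i-1}\}$ for $j\ge0$, $i\le j+1$;
- $\alpha_{j+1}+\dot c_{[i,j]}+\{0,d_{i-1}\}$ for $j\ge1$, $i\le j$;
- $\alpha_{j+1}+d_j$ for $j\ge1$.

We have $\langle\dot c_{[i,j]},d_k\rangle=\delta_{k,j}-\delta_{k,i-1}$. By (B.1), $E(d)$ replaces $d_{i-1}$ by $d_{j+1}$ in the first line and by $d_j$ in the second. The result is the left column below, and by Lemma B.1, $A^+(\dot c)$ carries it to the right column:
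$$\begin{array}{lcll}
\{a_{j+1}+\dot c_{[i,j]}\}_{i\le j+1}&\to&\{a_{j+1}+\dot c_{[j+1,l]}\}_{l\ge j}&(j\ge0),\\
\{\beta_{j+1}+\dot c_{[i,j+1]}\}_{i\le j+1}&\to&\{\beta_{j+1}+\dot c_{[j+1,l]}\}_{l\ge j+1}&(j\ge0),\\
\{\alpha_{j+1}+\dot c_{[i,j]}\}_{i\le j}&\to&\{\alpha_{j+1}+\dot c_{[j,l]}\}_{l\ge j}&(j\ge1),\\
\{\alpha_{j+1}+d_j+\dot c_{[i,j]}\}_{i\le j+1}&\to&\{\alpha_{j+1}+d_j+\dot c_{[j+1,l]}\}_{l\ge j}&(j\ge1).
\end{array}$$
The right column is exactly $\dot{\mathcal L}$. ∎

By Lemma 4.2 we may increase the masses, so assume $\sigma<0$. Since $\sum c_i=N\sigma$, the family $\mathcal L$ consists of finitely many operators shifted by the constants $-kL+lN\sigma$ with $k,l\ge0$. Hence $[\mathcal L]_f<\infty$ for a dense set of $f$. Fix such an $f$.

For $k\in N\mathbb Z_{>0}$, let $f_k$ be the image of $f$ under the inverse shift operators that add $k\varepsilon$ to all masses. Let $\Omega_-^{(k)}$ be the corresponding wave operator. For all masses, $\mathcal L$ contains $p_i-i\varepsilon$ and $x_i+\tau-i\varepsilon$ for $1\le i\le N$. By Lemma B.2, $\sum_i([p_i]_{f_k}+[x_i]_{f_k})$ is therefore bounded in $k$. Since $\sum p_i=\sum x_i=0$, Rellich's criterion gives a convergent subsequence of the $f_k$.

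By Appendix A, its limit is $\Omega\phi$ for some $\phi\in\mathscr K$. By Step 1 of the proof of Proposition 4.3, $\Omega_-^{(k)}\phi\to\Omega\phi$. Along the subsequence, Lemma 4.2 now gives
$$\operatorname{dist}(f,\operatorname{Ran}\Omega_-)=\operatorname{dist}\big(f_k,\operatorname{Ran}\Omega_-^{(k)}\big)\longrightarrow0 .$$
So the closed subspace $\operatorname{Ran}\Omega_-$ contains a dense set, and $\Omega_-$ is onto. ∎

## References

[1] Awata H., Hasegawa K., Kanno H., Ohkawa R., Shakirov S., Shiraishi J., Yamada Y., Non-stationary difference equation and affine Laumon space: quantization of discrete Painlevé equation, *SIGMA* **19** (2023), 089.

[2] The same authors, Non-stationary difference equation and affine Laumon space II: quantum Knizhnik–Zamolodchikov equation, *SIGMA* **20** (2024), 077.

[3] The same authors, Non-stationary difference equation and affine Laumon space III: generalization to $\widehat{\mathfrak{gl}}_N$, arXiv:2510.27142.

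[4] Bazhanov V.V., Kels A.P., Sergeev S.M., Comment on star-star relations in statistical mechanics and elliptic gamma-function identities, arXiv:1301.5775.

[5] Bazhanov V.V., Sergeev S.M., Elliptic gamma-function and multi-spin solutions of the Yang–Baxter equation, *Nuclear Phys. B* **856** (2012), 475–496.

[6] Bytsko A., Volkov A., Tetrahedron equation and cyclic quantum dilogarithm identities, arXiv:1304.1641.

[7] Di Francesco P., Kedem R., The non-stationary $\widehat{\mathfrak{gl}}_N$ affine Laumon function and its difference equation, arXiv:2611.17719.

[8] Dimassi M., Sjöstrand J., *Spectral asymptotics in the semi-classical limit*, Cambridge University Press, 1999.

[9] Faddeev L.D., Kashaev R.M., Volkov A.Yu., Strongly coupled quantum discrete Liouville theory I, *Comm. Math. Phys.* **219** (2001), 199–219.

[10] Faddeev L.D., Volkov A.Yu., Abelian current algebra and the Virasoro algebra on the lattice, *Phys. Lett. B* **315** (1993), 311–318.

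[11] Fock V.V., Goncharov A.B., The quantum dilogarithm and representations of quantum cluster varieties, *Invent. Math.* **175** (2009), 223–286.

[12] Frenkel I.B., Reshetikhin N.Yu., Quantum affine algebras and holonomic difference equations, *Comm. Math. Phys.* **146** (1992), 1–60.

[13] Gaiotto D., Kim H.-C., Duality walls and defects in 5d $\mathcal N=1$ theories, arXiv:1506.03871.

[14] Goncharov A.B., Kenyon R., Dimers and cluster integrable systems, *Ann. Sci. Éc. Norm. Supér.* **46** (2013), 747–813.

[15] Inoue R., Lam T., Pylyavskyy P., On the cluster nature and quantization of geometric $R$-matrices, arXiv:1607.00722.

[16] Ito M., Noumi M., Connection formula for the Jackson integral of type $A_n$ and elliptic Lagrange interpolation, *SIGMA* **14** (2018), 077.

[17] Kato T., Wave operators and similarity for some non-selfadjoint operators, *Math. Ann.* **162** (1966), 258–279.

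[18] Narukawa A., The modular properties and the integral representations of the multiple elliptic gamma functions, *Adv. Math.* **189** (2004), 247–267.

[19] Rains E.M., Transformations of elliptic hypergeometric integrals, *Ann. of Math.* **171** (2010), 169–243.

[20] Sinitsyn N.A., Yuzbashyan E.A., Chernyak V.Y., Patra A., Sun C., Integrable time-dependent quantum Hamiltonians, arXiv:1711.09945.

[21] Spiridonov V.P., Warnaar S.O., Inversions of integral operators and elliptic beta integrals on root systems, *Adv. Math.* **207** (2006), 91–132.

[22] Tarasov V., Varchenko A., Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups, *Astérisque* **246** (1997).
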